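\documentclass[11pt,fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\vec{\epsilon}}
\newcommand{\vl}{\vec{\lambda}}

\title{A short proof of the sharp bound on $\ell_q$ norms of noisy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $f \ge 0$ be a function on $\cube$ and let $q \ge 2$ be an integer. Samorodnitsky \cite{S2} bounded the $\ell_q$ norm of the noisy function $T_\e f$ by the geometric mean of the $\ell_q$ norms of the conditional expectations of $f$ on random sets of coordinates, with the optimal density of the random set. The difficult part of his proof is the case $n=1$. We derive this case in a few lines from the binomial theorem and two applications of Jensen's inequality, and obtain a short self-contained proof of the whole theorem.

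\noindent A variant of the argument gives the extension to real $q \ge 2$ and to general product measures, due to Abawonse, H\k{a}z{\l}a and O'Donnell \cite{AHO}.
\end{abstract}

\section{Introduction}

Adding noise to a function on the boolean cube decreases its $\ell_q$ norm, and so does averaging out some of its variables. An inequality comparing the two effects was introduced by Samorodnitsky in \cite{S1} and brought to a sharp form in \cite{S2}. It is used to bound weight distributions of linear codes, and to transfer decoding guarantees from the erasure channel to the binary symmetric channel \cite{S1,S2,HSS}. The purpose of this note is to give a simple proof of the sharp form.

Expectations and norms on $\cube$ refer to the uniform probability measure. For $0 \le \e \le 1/2$, the noise operator is defined by $(T_\e f)(x) = \E f(y)$, where $y$ is obtained from $x$ by flipping each bit independently with probability $\e$. We abbreviate $T_\e f$ to $f_\e$. For $T \subseteq [n]$, the function $\E(f|T)$ is the result of averaging $f$ over the coordinates outside $T$. The notation $T \sim \la$ means that the events $i \in T$ are independent and have probability $\la$.

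Here is the result we reprove.

\begin{theorem}[\cite{S2}]
\label{thm:main}
Let $q \ge 2$ be an integer or $q = \infty$, let $0 \le \e \le 1/2$, and set
\[
\la ~=~ \la(q,\e) ~=~
\begin{cases}
1 + \frac{1}{q-1} \log_2\big(\e^q + (1-\e)^q\big), & q < \infty, \\[2pt]
1 + \log_2(1-\e), & q = \infty.
\end{cases}
\]
Then every nonnegative function $f$ on $\cube$ satisfies
\[
\log \|T_\e f\|_q ~\le~ \E_{T \sim \la} \log \|\E(f|T)\|_q .
\]
Characteristic functions of subcubes attain equality.
\end{theorem}

The theorem reduces quickly to the case $n = 1$. That case says that among nonconstant $f \ge 0$ of mean $1$, the ratio $\log \|f_\e\|_q / \log \|f\|_q$ is largest at a point mass. This is easy for $q = 2$ \cite{S2}. For general $q$ we know of three earlier routes. In \cite{S2} the claim is deduced from the concavity of an auxiliary function. After three differentiations this becomes the nonnegativity of a polynomial of degree $2q+1$, whose coefficients are then estimated case by case. Abawonse, H\k{a}z{\l}a and O'Donnell \cite{AHO} treat all real $q \ge 2$ and all finite probability spaces. They maximize the ratio over bounded random variables in three stages, first reducing to two-valued variables and then optimizing each of the two values. Finally, Vandenbroucque, Esposito and Gastpar \cite{VEG} show that for any channel the contraction coefficient of the R\'enyi divergence of order $q \ge 2$ is attained at a distribution without full support. On two points such a distribution is a point mass, so their general theorem also implies the claim.

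\begin{remark}
The proof below involves no differentiation and no analysis of maximizers. For $n=1$ and $\E f = 1$, the number $\|f_\e\|_q^q$ is a convex combination of the moments $\E f^j$, $0 \le j \le q$, and we compare these with the moments of a point mass one at a time. The point is to expand in powers of the nonnegative function $f$ itself, and not in powers of its centered part $f - 1$.

The ingredients are standard. Termwise comparison after expanding an integer power is familiar from proofs of hypercontractivity for even exponents (see \cite{Bonami} and \cite[Chapter~9]{OD}). The moment inequality we use is Lyapunov's, or equivalently the monotonicity of the R\'enyi divergence in its order. The passage from $n=1$ to general $n$ is the one in \cite{S2}, which is modeled on \cite{Beckner}. We include it in full, phrased in terms of random operators as in \cite{AHO}. Only the one-dimensional arguments are claimed as new.
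\end{remark}

Replacing the binomial sum by an integral gives the more general inequality of \cite{AHO} at little extra cost.

\begin{theorem}[\cite{AHO}]
\label{thm:real}
Let $\mu$ be a probability measure of full support on a finite set $\Omega$, $|\Omega| \ge 2$, and let $k = 1/\min_x \mu(x)$. For $0 < \rho < 1$, let $N$ act on functions on $\Omega$ by $Nf = \rho f + (1-\rho) \E f$. Let $q \ge 2$ be real, and define $\la$ by
\[
k^{(q-1)\la} ~=~ \tfrac1k \, (1 - \rho + \rho k)^q + \big(1 - \tfrac1k\big) (1-\rho)^q .
\]
Then every nonnegative function $f$ on $(\Omega^n, \mu^{\otimes n})$ satisfies
\[
\log \|N^{\otimes n} f\|_q ~\le~ \E_{T \sim \la} \log \|\E(f|T)\|_q .
\]
\end{theorem}

Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}, with the new step in Section~\ref{sec:1-dim}. Theorem~\ref{thm:real} is proved in Section~\ref{sec:real} and is not needed for Theorem~\ref{thm:main}.

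\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

As in \cite{S2}, we allow each coordinate its own noise rate. For $\ve \in [0,1/2]^n$, let $T_{\ve}$ be the noise operator that flips bit $i$ with probability $\e_i$. Similarly, $T \sim \vl$ means that the events $i \in T$ are independent and have probabilities $\la_i$. Theorem~\ref{thm:main} is the case of equal rates in the following statement.

\begin{theorem}
\label{thm:general}
Let $q \ge 2$ be an integer or $q = \infty$, and let $\la_i = \la(q,\e_i)$. Then every nonnegative function $f$ on $\cube$ satisfies
\[
\log \|T_{\ve} f\|_q ~\le~ \E_{T \sim \vl} \log \|\E(f|T)\|_q ,
\]
with equality for characteristic functions of subcubes.
\end{theorem}

It is enough to treat finite $q$. Indeed, as $q \to \infty$ we have $\la(q,\e) \to \la(\infty,\e)$ and $\|\cdot\|_q \to \|\cdot\|_\infty$, so both the inequality and the case of equality pass to the limit. Note also that $0 \le \la(q,\e) \le 1$, because $2^{1-q} \le \e^q + (1-\e)^q \le 1$.

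The main step is the inequality on two points.

\begin{proposition}
\label{pro:1-dim}
Let $q \ge 2$ be an integer, let $0 \le \e \le 1/2$, and let $\la = \la(q,\e)$. Then every nonnegative function $f$ on $\{0,1\}$ satisfies
\[
\|f_\e\|_q ~\le~ \|f\|_1^{1-\la} \, \|f\|_q^{\la} .
\]
\end{proposition}

We first deduce Theorem~\ref{thm:general} from it. Let $A_i$ be the operator that averages over coordinate $i$, and let $N_i = (1-2\e_i) I + 2\e_i A_i$ be the noise on that coordinate. For $T \sim \vl$, put $R_i = I$ if $i \in T$ and $R_i = A_i$ otherwise. All these operators commute and preserve nonnegativity and expectation, and
\[
T_{\ve} f ~=~ N_1 \cdots N_n f, \qquad \E(f|T) ~=~ R_1 \cdots R_n f .
\]
We may assume $f \not\equiv 0$, so that all logarithms below are finite.

Let $h \ge 0$ be a nonzero function on $\cube$. Proposition~\ref{pro:1-dim} on each edge in direction $i$, followed by H\"older's inequality, gives
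\[
\E (N_i h)^q ~\le~ \E \Big[ \big((A_i h)^q\big)^{1-\la_i} \big(A_i (h^q)\big)^{\la_i} \Big] ~\le~ \big(\E (A_i h)^q\big)^{1-\la_i} \big(\E h^q\big)^{\la_i} .
\]
In other words, $\log \|N_i h\|_q \le \E_{R_i} \log \|R_i h\|_q$. Apply this to $h = R_1 \cdots R_{i-1} N_{i+1} \cdots N_n f$, which is independent of $R_i$, and average over $R_1, \dots, R_{i-1}$. We find that the numbers
\[
a_i ~=~ \E_{T \sim \vl} \log \|R_1 \cdots R_i \, N_{i+1} \cdots N_n f\|_q, \qquad 0 \le i \le n,
\]
satisfy $a_{i-1} \le a_i$. Hence $a_0 \le a_n$, which is the required inequality.

For the case of equality, let $g$ be the point mass on $\{0,1\}$ given by $g(0) = 2$ and $g(1) = 0$. The values of $g_\e$ are $2(1-\e)$ and $2\e$, so for $\la = \la(q,\e)$ we have
\begin{equation}
\label{eq:point}
\E g_\e^q ~=~ 2^{q-1} \big(\e^q + (1-\e)^q\big) ~=~ 2^{(q-1)\la} ~=~ \big(\E g^q\big)^{\la} .
\end{equation}
Up to scaling and a translation of the cube, the characteristic function of a subcube is $f(x) = \prod_{i \in S} g(x_i)$ for some $S \subseteq [n]$. Then $T_{\ve} f = \prod_{i \in S} g_{\e_i}(x_i)$ and $\E(f|T) = \prod_{i \in S \cap T} g(x_i)$. By (\ref{eq:point}), both sides of the inequality equal $\sum_{i \in S} \la_i \log \|g\|_q$. \qed

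\subsection{Proof of Proposition~\ref{pro:1-dim}}
\label{sec:1-dim}

The case $f \equiv 0$ is trivial, so we normalize $\E f = 1$. Then $f_\e = 2\e + (1-2\e) f$, and the binomial theorem gives
\begin{equation}
\label{eq:binomial}
\E f_\e^q ~=~ \sum_{j=0}^q b_j \E f^j, \qquad \text{where} \quad b_j = \binom{q}{j} (1-2\e)^j (2\e)^{q-j}
\end{equation}
and $0^0 = 1$. The weights $b_j$ are nonnegative and sum to $1$. The same identity holds for the point mass $g$, since $\E g = 1$.

As $0 \le f \le 2$ and $\E f = 1$, we have $1 \le \E f^q \le 2^{q-1}$. So $\E f^q = 2^{(q-1)\theta}$ for some $0 \le \theta \le 1$. We claim that $\E f^j \le (\E g^j)^\theta$ for all $0 \le j \le q$. For $j = 0, 1$ both sides equal $1$. For $2 \le j \le q$, apply Jensen's inequality to the concave function $t \mapsto t^{(j-1)/(q-1)}$ and the probability measure with density $f$:
\[
\E f^j ~=~ \E \big[f \cdot f^{j-1}\big] ~\le~ \Big(\E \big[f \cdot f^{q-1}\big]\Big)^{\frac{j-1}{q-1}} ~=~ 2^{(j-1)\theta} ~=~ \big(\E g^j\big)^{\theta} .
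\]
Substitute this in (\ref{eq:binomial}), and use the concavity of $t \mapsto t^\theta$ and then (\ref{eq:point}):
\[
\E f_\e^q ~\le~ \sum_{j=0}^q b_j \big(\E g^j\big)^{\theta} ~\le~ \Big(\sum_{j=0}^q b_j \E g^j\Big)^{\theta} ~=~ \big(\E g_\e^q\big)^{\theta} ~=~ 2^{(q-1)\la\theta} ~=~ \big(\E f^q\big)^{\la} .
\]
Taking $q$-th roots proves the proposition, and with it Theorems~\ref{thm:general} and~\ref{thm:main}. \qed

\section{Proof of Theorem~\ref{thm:real}}
\label{sec:real}

For $t \ge 0$ define
\[
M(t) ~=~ (1-\rho)^q + q \int_0^\rho (1 - \rho + s t)^{q-1} \, ds .
\]
Evaluating the integral gives
\begin{equation}
\label{eq:M}
t \, M(t) ~=~ (1 - \rho + \rho t)^q + (t-1)(1-\rho)^q .
\end{equation}
In particular, $M(1) = 1$ and $M(k) = k^{(q-1)\la}$. The definition of $M$ shows that $M(1) \le M(k) \le k^{q-1} M(1)$, so $0 \le \la \le 1$. It also shows that $z \mapsto M(e^z)$ is log-convex: positive constants and $e^z$ are log-convex, and log-convexity is preserved by positive multiples, positive powers, sums and integrals (the last two by H\"older's inequality).

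The reduction to one dimension in Section~\ref{sec:main} applies to $\Omega^n$, with $N_i = \rho I + (1-\rho) A_i$ and with copies of $\Omega$ in place of edges. It therefore suffices to show that $\E (Nf)^q \le (\E f^q)^\la$ for $f \ge 0$ on $\Omega$ with $\E f = 1$.

Such a function is bounded by $k$, so $\E f^q = k^{(q-1)\theta}$ for some $0 \le \theta \le 1$. Let $\nu$ be the probability measure with density $f$ with respect to $\mu$. The norm of $f$ in $L^{q-1}(\nu)$ is $k^\theta$. Since $q - 1 \ge 1$, the triangle inequality in this space gives
\[
\E_\nu \, (1 - \rho + s f)^{q-1} ~\le~ \big(1 - \rho + s k^\theta\big)^{q-1} \qquad \text{for all } s \ge 0,
\]
and hence $\E_\nu M(f) \le M(k^\theta)$. On the other hand, putting $t = f$ in (\ref{eq:M}) and averaging over $\mu$ gives $\E_\nu M(f) = \E (Nf)^q$. By log-convexity,
\[
\E (Nf)^q ~\le~ M\big(k^\theta\big) ~\le~ M(1)^{1-\theta} M(k)^{\theta} ~=~ k^{(q-1)\la\theta} ~=~ \big(\E f^q\big)^{\la},
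\]
as required. \qed

\end{document}
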